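\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\CP}{\mathcal P}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Parallel universes from one inequality]{Parallel universes from one inequality: analytic pressure with several equilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Leplaideur's theorem that an analytic pressure function is compatible with several equilibrium states. A single count of words in a full shift yields the pressure and all the equilibrium states at low temperature, and hence all the directions of differentiability. We also recover his results on butterflies without transfer operators.
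\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}
A phase transition can mean that the pressure fails to be analytic in the inverse temperature, or that several equilibrium states coexist. Neither happens for a H\"older potential on a mixing subshift of finite type \cite{Bowen,Ruelle}. Both happen for the continuous potentials of Hofbauer \cite{Hofbauer}, which are related to the cluster models of Fisher and Felderhof \cite{FF}. In those examples the system freezes: the pressure is affine after the transition.

Leplaideur \cite{Lep} proved two theorems on mixing subshifts of finite type that he called butterflies. His Theorem A gives a transition after which the pressure is strictly convex. His main result, Theorem B, says that the pressure can be analytic on a half-line along which several equilibrium states coexist, and that it is then still G\^ateaux-differentiable in an infinite-dimensional space of directions. The proofs analyse transfer operators induced on two different cylinders.

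The purpose of this note is to prove Theorem B from Jensen's inequality and a geometric series. The two coexisting states are explicit, so the only thing to show is that no other measure does as well, and a crude upper bound is enough for that.

\subsection{General settings}
Subshifts are one-sided, $\sigma$ is the shift, $[w]$ is the cylinder of the word $w$, and $S_nf=\sum_{i<n}f\circ\sigma^i$. Measures are invariant probabilities. The entropy of $\mu$ is
$$h_\mu=\lim_n\frac{H_n(\mu)}n=\inf_n\frac{H_n(\mu)}n,\qquad H_n(\mu)=-\sum_{|w|=n}\mu[w]\log\mu[w].$$
It is affine and upper semicontinuous in $\mu$. For a continuous $f$, we call $h_\mu+\int f\,d\mu$ the \emph{free energy} of $\mu$. Its maximum is the \emph{pressure} $\CP(f)$, and the maximizers are the \emph{equilibrium states}. The pressure is \emph{G\^ateaux-differentiable at $f$ in the direction $\psi$} if $t\mapsto\CP(f+t\psi)$ is differentiable at $0$. A \emph{phase transition} is a point where $\be\mapsto\CP(\be f)$, $\be\ge0$, is not analytic. We agree that $\min\emptyset=\infty$ and $1/\infty=0$.

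\subsubsection*{The full shift}
Let $\Sigma=\{-2,-1,1,2\}^{\N}$, and let $r(x)=\min\{n\ge1: x_nx_0<0\}$ be the time of the first change of sign. Set
$$v(x)=\log\Big(1+\frac1{r(x)}\Big),\qquad \phi(x)=|x_0|-v(x),\qquad Q(\be)=\log(e^\be+e^{2\be}).$$
The function $v$ is continuous and nonnegative. Its zero set is the union of $\Sigma^+=\{1,2\}^\N$ and $\Sigma^-=\{-1,-2\}^\N$. Let $\mu_\be^\pm$ be the Bernoulli measure on $\Sigma^\pm$ that gives the letter $a$ probability $e^{\be|a|-Q(\be)}$.

\subsubsection*{The butterflies}
These are needed only in Section \ref{sec-A}. Fix $L\ge1$. There are three \emph{wings}, $\{1,1_1,\dots,1_L\}$, $\{3,4\}$ and $\{3',4'\}$, with respective \emph{gates} $1$, $3$ and $3'$, and one more letter, $2$. The allowed transitions are all those inside a wing, $2\to2$, and both transitions between $2$ and a gate. This defines a mixing subshift of finite type $\Lambda'$. Deleting the third wing gives $\Lambda$, and deleting the first one as well gives $\Lambda_{234}$. For positive $\alpha,\gamma,\delta,\eps$, the potential of \cite{Lep} is\footnote{The displayed definition in \cite{Lep} shifts $n$ by one. We follow the examples and computations given there.}
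$$\theta(x)=\begin{cases}
-\alpha& \text{if } x_0\in\{1,1_1,\dots,1_L\},\\
-\log(1+1/n)& \text{if } x_0=2,\ n=\min\{j:x_j\ne2\},\\
\gamma-\eps\log(1+1/n)& \text{if } x_0\in\{3,3'\},\ n=\min\{j:x_j=2\},\\
\gamma+\delta-\eps\log(1+1/n)& \text{if } x_0\in\{4,4'\},\ n=\min\{j:x_j=2\}.
\end{cases}$$
We write $P_{\Lambda'}(\be)$, $P_\Lambda(\be)$, $P_{234}(\be)$ and $P_{34}(\be)$ for the pressure of $\be\theta$ on $\Lambda'$, $\Lambda$, $\Lambda_{234}$ and $\{3,4\}^\N$. By Fact \ref{fact-bern} in the appendix, $P_{34}(\be)=\gamma\be+\log(1+e^{\delta\be})$, which is analytic.

\subsection{Results}
We keep the lettering of \cite{Lep}.

\begin{thmA}
There are $0<\be_1<\be_c$ such that $P_{234}$ has a phase transition at $\be_1$ and $P_\Lambda$ has one at $\be_c$. Moreover:
\begin{enumerate}
\item each of these two functions is strictly convex, is analytic and larger than $P_{34}$ before its transition, and equals $P_{34}$ from the transition on;
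\item at each transition, all equilibrium states have positive entropy;
\item at $\be_1$, the equilibrium state on $\Lambda_{234}$ is unique;
\item at $\be_c$, there are exactly two ergodic equilibrium states on $\Lambda$ if $\eps\be_c>2$, and exactly one otherwise. Both cases occur.
\end{enumerate}
\end{thmA}

The main result is the following explicit form of Leplaideur's Theorem B.

\begin{thmB}
On the full shift $\Sigma$, the following hold for every $\be>2$.
\begin{enumerate}
\item $\CP(\be\phi)=Q(\be)$. Thus the pressure function is analytic and strictly convex on $(2,\infty)$.
\item The equilibrium states for $\be\phi$ are exactly the convex combinations of the two Bernoulli measures $\mu_\be^+$ and $\mu_\be^-$.
\item The pressure is G\^ateaux-differentiable at $\be\phi$ in a continuous direction $\psi$ if and only if $\int\psi\,d\mu_\be^+=\int\psi\,d\mu_\be^-$. This includes the infinite-dimensional space of all continuous $\psi$ with $\psi(-x)=\psi(x)$.
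\end{enumerate}
\end{thmB}

Corollary \ref{cor} gives the same conclusions on the original system $\Lambda'$, from its exact transition point on. In \cite{Lep} the directions are symmetric H\"older grid functions, and Remark 3 there predicts that all symmetric H\"older functions will do. We obtain all symmetric continuous ones.

The closest earlier example is the double Hofbauer model of Cioletti and Lopes \cite{CL}, of which $-v$ is a variant. At low temperature it has zero pressure and two Dirac equilibrium states, so it already shows coexistence with a constant pressure function. Its pressure is computed from Walters' eigenvalue equation for the Ruelle operator \cite{W07}. Ishaq \cite{Ishaq} obtains coexisting frozen states of positive entropy by Leplaideur's inducing method.

Much more general constructions are also known. Kucherenko and Quas \cite{KQ} prescribe both a strictly convex pressure function and the number of ergodic equilibrium states, using products of $\be$-shifts with Sturmian shifts and a pin-sequence argument. See also \cite{HLT} for prescribed pressure functions and \cite{CKQ,Hedges} for prescribed frozen states.

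Our ingredients are classical. The telescoping potential and the summation over runs go back to \cite{Hofbauer,FF}, two symmetric copies of a subsystem are used in \cite{Lep}, and product constructions appear in \cite{KQ}. What we add is the reduction of Theorem B to Lemma \ref{lem-key}. It needs no operator, no inducing, no renewal equation, and no information on the high-temperature phase.

\subsection{Overview of the paper}
Section \ref{sec-B} contains the whole proof of Theorem B. It comes first because, unlike in \cite{Lep}, it does not depend on Theorem A. Section \ref{sec-A} treats the three butterflies together, with one induction. The appendix collects the standard facts we use. Only Facts \ref{fact-gibbs}--\ref{fact-der} enter the proof of Theorem B, and their short proofs are included.

\section{Proof of Theorem B}\label{sec-B}

\subsection{The main inequality}

\begin{lemma}\label{lem-key}
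For every real $\be$ and every measure $\mu$ on $\Sigma$,
\begin{equation}\label{eq-key}
h_\mu+\be\int\phi\,d\mu\le Q(\be)-(\be-2)\int v\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
With $f(x)=\be|x_0|-2v(x)$, the claim is that $h_\mu+\int f\,d\mu\le Q(\be)$.

Cut a word $w$ of length $n$ into maximal runs of constant sign. Let $m_1,\dots,m_k$ ($k\ge0$) be the lengths of all the runs except the last. Along a run of length $m$ followed by a change of sign, the values of $v$ add up to
$$\log\frac{m+1}m+\dots+\log\frac21=\log(m+1).$$
Since $v\ge0$ on the last run, every $x\in[w]$ satisfies
$$e^{S_nf(x)}\le a_w:=\prod_{i<n}e^{\be|w_i|}\ \prod_{j=1}^k\frac1{(m_j+1)^2}.$$
The word $w$ is determined by its first sign, the absolute values of its letters, and $(m_1,\dots,m_k)$. Hence
$$\sum_{|w|=n}a_w\le 2e^{nQ(\be)}\sum_{k\ge0}\Big(\sum_{m\ge1}\frac1{(m+1)^2}\Big)^k=Ce^{nQ(\be)},$$
where $C$ is finite because the inner sum is $\pi^2/6-1<1$. Jensen's inequality (Fact \ref{fact-gibbs}) now gives
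$$H_n(\mu)+n\int f\,d\mu\le H_n(\mu)+\sum_{|w|=n}\mu[w]\log a_w\le nQ(\be)+\log C.$$
Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{Pressure and equilibrium states}
Let $\be>2$. By \eqref{eq-key}, no measure has free energy above $Q(\be)$ for $\be\phi$. On $\Sigma^\pm$ we have $\phi(x)=|x_0|$, so $\mu_\be^\pm$ has free energy $Q(\be)$ and is the only measure on $\Sigma^\pm$ that does (Fact \ref{fact-bern}). This proves (1).

If $\mu$ is an equilibrium state, \eqref{eq-key} forces $\int v\,d\mu=0$. So $\mu$ is a convex combination of a measure on $\Sigma^+$ and a measure on $\Sigma^-$. As the free energy is affine, (2) follows.

\subsection{G\^ateaux-differentiability in other directions}
The one-sided derivatives of $t\mapsto\CP(\be\phi+t\psi)$ at $0$ are the largest and the smallest integral of $\psi$ against an equilibrium state (Fact \ref{fact-der}). By (2), they agree exactly when $\int\psi\,d\mu_\be^+=\int\psi\,d\mu_\be^-$. This holds for even $\psi$, because $x\mapsto-x$ exchanges the two measures. The indicators of the disjoint nonempty clopen sets $\{r=n\}$, $n\ge1$, are even and linearly independent. This proves (3), and Theorem B.\qed

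\begin{remark}
If one only wants some infinite-dimensional space of directions, as in the statement of \cite{Lep}, even Fact \ref{fact-der} is unnecessary. Any $\psi$ in the span of these indicators satisfies $|\psi|\le cv$ for some $c>0$. Then \eqref{eq-key}, with equality at $\mu_\be^\pm$, shows that $\CP(\be\phi+t\psi)=Q(\be)$ for $|t|\le(\be-2)/c$.
\end{remark}

\begin{remark}
The same example has a phase transition without freezing. Indeed $\CP(0)=\log4\ne Q(0)$, so the continuous function $\be\mapsto\CP(\be\phi)$, which equals $Q$ on $(2,\infty)$, cannot be analytic at every point of $(0,2]$.
\end{remark}

\section{Phase transitions for the butterflies. Proof of Theorem A}\label{sec-A}

Let $X$ be any of $\Lambda_{234}$, $\Lambda$, $\Lambda'$, and let $P_X(\be)$ be the pressure of $\be\theta$ on $X$, for $\be\ge0$. We follow the classical renewal approach to Hofbauer potentials. The series below are essentially those of \cite{Lep}, but we induce only once, at the beginning of the runs of $2$'s.

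\subsection{Inducing on blocks}
A \emph{block} is a word $b=2^mu$, where $m\ge1$ and $u$ is a nonempty word in one wing of $X$ that begins and ends with the gate. The sum $S_{|b|}\theta$ has a constant value $\Theta(b)$ on $[b2]$. Set
$$w_b=e^{\be\Theta(b)-z|b|},\qquad K(\be,z)=\sum_bw_b.$$
Telescoping as in Lemma \ref{lem-key} gives $K=K_2\sum_gK_g$, where $g$ runs over the gates of $X$ and\footnote{The term $n=1$ of $K_3$ corresponds to $u=3$. In \cite{Lep} it carries the exponent $-2$ in place of $-1$. This affects the numerical values of the transition points, but not the statements.}
\begin{align*}
K_2&=\sum_{m\ge1}(m+1)^{-\be}e^{-mz},\qquad
K_1=\sum_{n\ge1}(L+1)^{\max(n-2,0)}e^{-n(\alpha\be+z)},\\
K_3&=K_{3'}=\sum_{n\ge1}(1+e^{\delta\be})^{-\min(n,2)}(n+1)^{-\eps\be}e^{n(P_{34}(\be)-z)}.
\end{align*}
Call an ergodic measure \emph{crossing} if $0<\mu[2]<1$. Any other ergodic measure is carried by a single wing or by the fixed point $2^\infty$. By Fact \ref{fact-ind}, it is enough to compare the free energies of ergodic measures.

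\begin{lemma}\label{lem-ind}
Suppose that $K(\be,z)\le1$. Then every crossing measure has free energy at most $z$ for $\be\theta$. The value $z$ is attained if and only if $K(\be,z)=1$ and $\sum_b|b|w_b<\infty$. It is then attained by exactly one crossing measure, whose blocks are independent with law $(w_b)$ and whose entropy is positive.
\end{lemma}

\begin{proof}
Pass to the two-sided shift, which changes neither the measures nor their entropies. An ergodic $\mu$ is crossing if and only if it charges $D=\{x_{-1}\ne2,\ x_0=2\}$. On the points that return infinitely often in both time directions, the first return map to $D$ is the full shift over the set of blocks, with return time $|b|$. By Fact \ref{fact-ind}, crossing measures $\mu$ correspond bijectively to ergodic measures $\nu$ on that shift whose one-block law $q$ has finite mean length $\ell=\sum q_b|b|$. The entropy of $q$ is finite, since the number of blocks of length $n$ is at most exponential in $n$. Facts \ref{fact-ind} and \ref{fact-bern} give
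$$\ell\Big(h_\mu+\be\int\theta\,d\mu-z\Big)=h_\nu+\sum_bq_b\log w_b\le\log K(\be,z)\le0.$$
Equality holds throughout exactly when $K=1$ and $\nu$ is Bernoulli with $q_b=w_b$. This $\nu$ comes from a crossing measure if and only if $\sum|b|w_b<\infty$, and then $h_\mu=h_\nu/\ell>0$.
\end{proof}

\subsection{The critical value and the two regimes}
Put $F_X(\be)=K(\be,P_{34}(\be))$. At $z=P_{34}(\be)$, each term of $K_1$, $K_2$ and $K_3$ is continuous in $\be$ and strictly decreases to $0$. Also:
\begin{itemize}
\item $K_2\le1$, because $P_{34}\ge\log2$;
\item $K_3<\infty$ if and only if $\eps\be>1$;
\item $K_1<\infty$ if and only if $\log(L+1)-\alpha\be<P_{34}(\be)$.
\end{itemize}
So $F_X$ is finite exactly on an open half-line contained in $(1/\eps,\infty)$. By monotone and dominated convergence, it decreases there continuously and strictly from $\infty$ to $0$. Let $\be_X$ be the solution of $F_X(\be)=1$.

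\begin{proposition}\label{prop}
On $[0,\be_X)$, the function $P_X$ is analytic and larger than $P_{34}$, and the equilibrium state is unique.

On $[\be_X,\infty)$, we have $P_X=P_{34}$. The ergodic equilibrium states are then one Bernoulli measure on $\{3,4\}^\N$, its copy on $\{3',4'\}^\N$ if $X=\Lambda'$, and one crossing measure if and only if $\be=\be_X$ and $\eps\be_X>2$.
\end{proposition}

\begin{proof}
Let $z_0(\be)$ be the largest of the pressures of the wings of $X$. By Fact \ref{fact-bern}, these are $P_{34}(\be)$ and, if the first wing is present, $\log(L+1)-\alpha\be$. The fixed point $2^\infty$ has free energy $0<P_{34}(\be)$. So non-crossing ergodic measures have free energy at most $z_0$. For $z>z_0(\be)$ the series converge exponentially. Thus $K$ is analytic there, $-\partial_zK=\sum|b|w_b$ is finite and positive, and $K\to0$ as $z\to\infty$.

Let $\be<\be_X$. Then $K(\be,z_0)>1$, since either $z_0=P_{34}(\be)$ and $F_X(\be)>1$, or $K_1$ diverges at $z_0$. By monotone convergence, $K(\be,z)=1$ has a solution $z(\be)>z_0$. It is unique, and analytic by the implicit function theorem. Lemma \ref{lem-ind} shows that $P_X(\be)=z(\be)$ and that the equilibrium state is unique.

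Let $\be\ge\be_X$. If the first wing is present, then $K_1(\be,P_{34}(\be))$ is finite, so that wing has pressure below $P_{34}(\be)$. Lemma \ref{lem-ind} with $z=P_{34}(\be)$ gives $P_X=P_{34}$, and Fact \ref{fact-bern} identifies the non-crossing equilibrium states. A crossing one exists if and only if $F_X(\be)=1$ and $\sum|b|w_b<\infty$. The terms of $K_1$ and $K_2$ decay exponentially, so the last condition reads $\sum n(n+1)^{-\eps\be}<\infty$, that is, $\eps\be>2$.
\end{proof}

\subsection{End of the proof of Theorem A}
Let $\be_1=\be_{\Lambda_{234}}$ and $\be_c=\be_\Lambda$. Since $F_\Lambda(\be_1)>F_{\Lambda_{234}}(\be_1)=1$, we have $\be_1<\be_c$. The difference $P_X-P_{34}$ is positive to the left of $\be_X$ and zero to the right, so $\be_X$ is a phase transition.

If $P_X$ were affine on an interval, an equilibrium state at an interior point would be one on the whole interval. This is impossible before $\be_X$, where the blocks $2343$ and $2333$ have probabilities in the ratio $e^{\delta\be}$. After $\be_X$, the function $P_X=P_{34}$ is strictly convex. This proves (1).

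All the ergodic states listed in Proposition \ref{prop} have positive entropy, which gives (2). If $\eps\be\ge2$, then $F_{\Lambda_{234}}(\be)=K_2K_3\le\pi^2/6-1<1$. Hence $\eps\be_1<2$, which gives (3).

For (4), it remains to realize both cases. Note that $\eps\be_c>2$ if and only if $F_\Lambda(2/\eps)>1$. Fix $\alpha,\gamma,\delta,L$, and take $\be=2/\eps$ and $z=P_{34}(\be)$, so that $K_3\le1$. As $\eps\to0$, we have $K_1,K_2\to0$, hence $F_\Lambda(2/\eps)\to0$. As $\eps\to\infty$, we have $K_2\to1$ and
$$K_1\to\sum_{n\ge1}(L+1)^{\max(n-2,0)}2^{-n}=\infty,$$
hence $F_\Lambda(2/\eps)\to\infty$.\qed

\subsection{Theorem B for the original butterfly}

\begin{corollary}\label{cor}
The function $P_{\Lambda'}$ has its only phase transition at $\be_{\Lambda'}$. For $\be>\be_{\Lambda'}$ it equals $P_{34}$, and $\be\theta$ has exactly two ergodic equilibrium states. For these $\be$, the pressure is G\^ateaux-differentiable at $\be\theta$ in every continuous direction invariant under the involution $3\leftrightarrow3'$, $4\leftrightarrow4'$.
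\end{corollary}

\begin{proof}
The first two assertions follow from Proposition \ref{prop}. The involution exchanges the two states, so Fact \ref{fact-der} gives the last one.
\end{proof}

\appendix
\section{Some standard facts}

\subsection{Entropy inequalities}
Let $I$ be finite or countable, and let $q$ be a probability vector on $I$ with finite entropy $H(q)=-\sum q_i\log q_i$. Let $w_i>0$ satisfy $K=\sum w_i<\infty$ and $\sum q_i|\log w_i|<\infty$.

\begin{fact}\label{fact-gibbs}
$H(q)+\sum q_i\log w_i\le\log K$, with equality if and only if $q_i=w_i/K$ for all $i$.
\end{fact}

\begin{proof}
The left side is $\sum_{q_i>0}q_i\log(w_i/q_i)$, and $\log$ is strictly concave.
\end{proof}

\begin{fact}\label{fact-bern}
If $\nu$ is a measure on the full shift over $I$ with one-letter law $q$, then $h_\nu+\sum q_i\log w_i\le\log K$. Equality holds if and only if $\nu$ is Bernoulli with $q_i=w_i/K$.
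\end{fact}

\begin{proof}
We have $h_\nu\le H_n(\nu)/n\le H(q)$, and the second inequality is an equality exactly when the first $n$ letters are independent. Now apply Fact \ref{fact-gibbs}.
\end{proof}

\subsection{Derivatives of the pressure}

\begin{fact}[see \cite{W92}]\label{fact-der}
Let $f$ and $\psi$ be continuous on a subshift. The right and left derivatives of $t\mapsto\CP(f+t\psi)$ at $0$ are respectively the maximum and the minimum of $\int\psi\,d\mu$ over the equilibrium states $\mu$ for $f$.
\end{fact}

\begin{proof}
Let $t>0$, and let $\mu$ and $\mu_t$ be equilibrium states for $f$ and $f+t\psi$. Then
$$\int\psi\,d\mu\le\frac{\CP(f+t\psi)-\CP(f)}t\le\int\psi\,d\mu_t.$$
The free energy of $\mu_t$ for $f$ is at least $\CP(f)-2t\|\psi\|_\infty$. By upper semicontinuity, every accumulation point of $\mu_t$ as $t\to0$ is an equilibrium state for $f$. This gives the right derivative. For the left one, replace $\psi$ by $-\psi$.
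\end{proof}

\subsection{Ergodic decomposition and inducing}

\begin{fact}[\cite{Wbook,Kac,Abramov}]\label{fact-ind}
On a subshift, the entropy of a measure is the average of the entropies of its ergodic components, and so the same holds for its free energy.

Let $D$ be a Borel subset of a two-sided subshift, with first return time $\tau$. The map $\mu\mapsto\nu=\mu(\cdot\mid D)$ is a bijection from the ergodic measures charging $D$ onto the ergodic measures of the first return map with $\ell=\int\tau\,d\nu<\infty$. Moreover $h_\nu=\ell h_\mu$, and $\int S_\tau f\,d\nu=\ell\int f\,d\mu$ for every bounded Borel $f$.
\end{fact}

\begin{thebibliography}{99}
\bibitem{Abramov} L. M. Abramov, \emph{The entropy of a derived automorphism}, Dokl. Akad. Nauk SSSR 128 (1959), 647--650.
\bibitem{Bowen} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.
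\bibitem{CKQ} J.-R. Chazottes, T. Kucherenko and A. Quas, \emph{Freezing phase transitions for lattice systems and higher-dimensional subshifts}, arXiv:2504.20881.
\bibitem{CL} L. Cioletti and A. O. Lopes, \emph{Phase transitions in one-dimensional translation invariant systems: a Ruelle operator approach}, arXiv:1408.5342.
\bibitem{FF} M. E. Fisher and B. U. Felderhof, \emph{Phase transitions in one-dimensional cluster-interaction fluids IA. Thermodynamics}, Ann. Physics 58 (1970), 176--216.
\bibitem{Hedges} C. E. Hedges, \emph{On the equivalence of equilibrium and freezing states in dynamical systems}, arXiv:2412.05639.
\bibitem{Hofbauer} F. Hofbauer, \emph{Examples for the nonuniqueness of the equilibrium state}, Trans. Amer. Math. Soc. 228 (1977), 223--241.
\bibitem{HLT} X. Hou, W. Lin and X. Tian, \emph{Complete realization of multifractal entropy spectra and pressure functions}, arXiv:2605.20617.
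\bibitem{Ishaq} S. Ishaq, \emph{The Parry simplex: freezing phase transitions for topological Markov chains}, arXiv:2309.03503.
\bibitem{Kac} M. Kac, \emph{On the notion of recurrence in discrete stochastic processes}, Bull. Amer. Math. Soc. 53 (1947), 1002--1010.
\bibitem{KQ} T. Kucherenko and A. Quas, \emph{Flexibility of the pressure function}, arXiv:2108.00451.
\bibitem{Lep} R. Leplaideur, \emph{Chaos: butterflies also generate phase transitions and parallel universes}, arXiv:1301.5413.
\bibitem{Ruelle} D. Ruelle, \emph{Thermodynamic formalism}, Addison-Wesley, 1978.
\bibitem{Wbook} P. Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Math. 79, Springer, 1982.
\bibitem{W92} P. Walters, \emph{Differentiability properties of the pressure of a continuous transformation on a compact metric space}, J. London Math. Soc. (2) 46 (1992), 471--481.
\bibitem{W07} P. Walters, \emph{A natural space of functions for the Ruelle operator theorem}, Ergodic Theory Dynam. Systems 27 (2007), 1323--1348.
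\end{thebibliography}

\end{document}
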